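\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\length}{\operatorname{length}}

\begin{document}

\title{Eigenvalues, holonomy, and the heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the lower bound of Ballmann, Br\"uning, and
Carron for the spectrum of a connection Laplacian in terms of holonomy.
One integration along the scalar heat flow replaces the Sobolev
inequality and Moser iteration.
\end{abstract}

\maketitle

\section*{Introduction}

Consider the flat Hermitian line bundle with holonomy $e^{i\theta}$,
$|\theta|\le\pi$, over a circle of length $l$. The lowest eigenvalue of
its connection Laplacian is $\lambda=\theta^2/l^2$. Therefore
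\[
  \sqrt\lambda\ge|e^{i\theta}-1|/l ,
\]
and the ratio of the two sides tends to $1$ as $\theta\to0$. Two facts
explain this inequality. The holonomy forces the derivative of an
eigensection $\sigma$ to be large somewhere, and for the lowest
eigensection $|\nabla\sigma|$ is constant.

Ballmann, Br\"uning, and Carron \cite{BBC} extended the inequality to
bundles over closed manifolds. There $|\nabla\sigma|$ varies, and the
difficulty is to compare its maximum with its mean. The purpose of this
note is to make the comparison in a simpler way.

Throughout, $M$ is a closed connected Riemannian manifold of dimension
$n\ge2$ and diameter $d$, with $\Ric\ge-(n-1)\kappa$ for some
$\kappa\ge0$. We fix a Hermitian vector bundle $E\to M$ with Hermitian
connection $\nabla$, curvature $R^E$, and Laplacian
$\Delta^E=\nabla^*\nabla$. The holonomy of a loop $c$ is denoted by
$H_c$. We begin with flat bundles.

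\begin{thm}\label{t:flat}
Let $E$ be flat and $\alpha>0$. Assume that for all $x\in M$ and
$v\in E_x$ some loop $c$ at $x$ of length at most $2d$ satisfies
$|H_cv-v|\ge\alpha|v|$. Then every eigenvalue $\lambda$ of $\Delta^E$
satisfies
\[
  \sqrt\lambda\,\exp\big(30nd\sqrt{\lambda+(n-1)\kappa}\,\big)
  \ge\frac{\alpha}{2d}.
\]
Consequently,
\[
  \sqrt\lambda\ge\min\Big\{\frac1{30nd},\
  \frac{\alpha}{2d}\exp\big(-30nd\sqrt{(n-1)\kappa}-1\big)\Big\}.
\]
\end{thm}

For a general connection, the holonomy is measured by
\[
  \beta=\inf_{v}\,\sup_{c}\,\frac{|H_cv-v|}{\length(c)} ,
\]
where $v$ runs over the unit vectors of $E$ and $c$ over the non-constant
loops at the foot point of $v$. In the situation of
Theorem~\ref{t:flat}, $\beta\ge\alpha/(2d)$. If $\beta=0$, there is
nothing to estimate. Let $r\ge0$ be such that $|R^E(X,Y)v|\le r|v|$ for
all orthonormal $X,Y$ and all $v$.

\begin{thm}\label{t:main}
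If $\beta>0$, then every eigenvalue $\lambda$ of $\Delta^E$ satisfies
\[
  \sqrt\lambda\,\exp\big(30nd
  \sqrt{\lambda+(n-1)\kappa+n^2r+n^2r^2/\beta^2}\,\big)\ge\beta .
\]
Consequently,
\[
  \sqrt\lambda\ge\min\Big\{\frac1{30nd},\
  \beta\exp\big(-30nd\sqrt{(n-1)\kappa+n^2r+n^2r^2/\beta^2}-1\big)\Big\}.
\]
\end{thm}

In both theorems, the second inequality follows from the first: if
$30nd\sqrt\lambda\le1$ and $A\ge0$, then
$30nd\sqrt{\lambda+A}\le30nd\sqrt A+1$.

These are Theorems 1 and 2 of \cite{BBC}, with better constants. In
\cite{BBC}, the place of $30n$ is taken by constants which depend on $n$
and $\sqrt\kappa D$, where $D\ge d$, and the right hand side in
Theorem~\ref{t:main} carries a factor $1/a(n)$. We obtain $a=1$. This is
optimal, as the product of the above circle with a flat torus shows.

The proof in \cite{BBC} combines a Sobolev inequality of Gallot with a
modified Moser iteration. The related gradient estimates of Aubry,
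Colbois, Ghanaat, and Ruh \cite{ACGR} and of Roos \cite{Ro} also rest on
Sobolev inequalities and iteration. Roos deduces a variant of
Theorem~\ref{t:main} which is polynomial in $\beta$; we do not reprove
that variant. Mantuano \cite{Ma} treats flat bundles by discretization,
assuming a lower bound on the injectivity radius.

We average $|\nabla\sigma|^2$ against the scalar heat kernel, starting at
a maximum point, and bound the time derivative of this average. The
result is Lemma~\ref{l:mean}, which does all the work of the iteration.
Apart from the existence of the heat kernel, we need only the formulas
for commuting covariant derivatives, the divergence theorem, and the
maximum principle.

The ingredients have the following sources. The comparison of $\beta$
with $\nabla\sigma$ along loops is taken from \cite{BBC}. The vector
field in the proof of Theorem~\ref{t:main} is a pointwise form of an
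integration by parts used there, following Le~Couturier and Robert
\cite{LR}. Lemma~\ref{l:heat} and the method of its proof are due to Li
and Yau \cite{LY}. Heat kernel bounds were used to prove mean value
inequalities by Li and Tam \cite{LT}, and heat kernel averages of squared
gradients appear in the Lipschitz estimates of \cite{CK,KRS}.

\section*{An a priori estimate}

Put $K=(n-1)\kappa$ and $\Delta=-\dv\nabla$. Integrals over $M$ refer to
the Riemannian measure, normalized to have mass $1$. Fix $x_0\in M$ and
let $p_t$ be the heat kernel with pole $x_0$, see \cite{Ch}. It is smooth
and positive on $(0,\infty)\times M$, solves $\partial_tp=-\Delta p$, and
satisfies $\int p_t=1$ and $\lim_{t\to0}\int up_t=u(x_0)$ for continuous
$u$. We include the proof of the bounds we need.

\begin{lem}[Li--Yau]\label{l:heat}
Let $t>0$ with $Kt\le1$, and put $q=\sqrt{2n/t}$. Then
\[
  \int|\nabla p_t|\le q,\qquad
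  p_t\le e^{qd},\qquad
  p_{t+d/q}\ge e^{-qd}.
\]
\end{lem}

\begin{proof}
Denote time by $s$ and let $f=\log p$, so that
$\partial_sf=|\nabla f|^2-\Delta f$. We claim that
\begin{equation}\label{e:LY}
  F:=|\nabla f|^2-2\partial_sf\le q^2\qquad\text{for $s\ge t$}.
\end{equation}
The operator $P=\partial_s+\Delta-2\la\nabla f,\nabla\,\cdot\,\ra$
annihilates $\partial_sf$. Bochner's formula and
$|\nabla^2f|^2\ge(\Delta f)^2/n=(F+|\nabla f|^2)^2/(4n)$ therefore give
\[
  PF=-2|\nabla^2f|^2-2\Ric(\nabla f,\nabla f)
  \le-\frac{F^2}{2n}+\Big(2K-\frac Fn\Big)|\nabla f|^2 .
\]
Let $s_0>0$ and consider a maximum point of $G=(s-s_0)F$ on
$[s_0,s_0+t]\times M$. If $G>2n$ at this point, then $s>s_0$ and
$F>2n/t\ge2nK$ there, and so
\[
  0\le PG=F+(s-s_0)PF\le F\Big(1-\frac G{2n}\Big)<0 .
\]
Hence $G\le2n$, and $F\le q^2$ at time $s_0+t$. Since $s_0>0$ is
arbitrary, \eqref{e:LY} follows.

Integrate \eqref{e:LY} against $p_t$. As $\int\partial_sp=0$, we get
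$\int|\nabla f|^2p_t\le q^2$, and the first assertion follows from the
Cauchy--Schwarz inequality.

Any two points $x,y$ are joined by a geodesic $\gamma:[t,t+d/q]\to M$ of
speed at most $q$. By \eqref{e:LY},
\[
  \frac{d}{ds}f(s,\gamma(s))
  \ge\tfrac12|\nabla f|^2-\tfrac12q^2-q|\nabla f|\ge-q^2 .
\]
Thus $p_t(x)\le e^{qd}p_{t+d/q}(y)$. Integration over $y$ gives the
second assertion, and integration over $x$ the third.
\end{proof}

\begin{lem}\label{l:mean}
Let $u\ge0$ be a smooth function with $\max u=1$, and let $L>0$ with
$L^2\ge K$. If there is a smooth vector field $W$ with
\[
  \dv W\ge-L^2\qquad\text{and}\qquad|\nabla u-W|\le L ,
\]
then $\int u\ge\exp(-40nLd)$.
\end{lem}

\begin{proof}
Choose the pole $x_0$ so that $u(x_0)=1$, and put $\ell=nLd$. For
$0<t\le1/L^2$, the divergence theorem and Lemma~\ref{l:heat} give
\begin{align*}
  \frac{d}{dt}\int up_t=-\int\la\nabla u,\nabla p_t\ra
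  &=\int p_t\dv W-\int\la\nabla u-W,\nabla p_t\ra\\
  &\ge-L^2-L\sqrt{2n/t}.
\end{align*}
The last expression is integrable at $t=0$. Hence, for the same $t$,
\begin{equation}\label{e:avg}
  \int(1-u)p_t\le L^2t+2L\sqrt{2nt}\le4L\sqrt{nt}.
\end{equation}
Take $t=1/(64nL^2)$. Then $\int up_t\ge1/2$ by \eqref{e:avg}, and
$p_t\le e^{12\ell}$ by Lemma~\ref{l:heat}. We conclude that
\begin{equation}\label{e:half}
  \int u\ge\tfrac12e^{-12\ell}.
\end{equation}

It remains to remove the factor $1/2$. If $\ell\ge1/40$, then
$1/2\ge e^{-28\ell}$, and we are done. If $\ell<1/40$, then
$T=(2n+1)d^2$ is at most $1/L^2$, and Lemma~\ref{l:heat} with $t=2nd^2$
gives $p_T\ge1/e$. So \eqref{e:avg} yields
$\int(1-u)\le4eL\sqrt{nT}\le20\ell$. Since $20\ell<1/2$, we obtain
$\int u\ge1-20\ell\ge e^{-40\ell}$.
\end{proof}

The last paragraph serves only to achieve $a=1$. Inequality
\eqref{e:half} suffices for Theorem~\ref{t:main} in the form stated in
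\cite{BBC}.

\section*{Proof of Theorem \ref{t:flat}}

We start with some observations which hold for every connection with
$\beta>0$. Let $\sigma\ne0$ satisfy $\Delta^E\sigma=\lambda\sigma$.
Writing $\sigma$ in a parallel frame along a loop $c$ at $x$ and
integrating its derivative, we find
\[
  |H_c\sigma(x)-\sigma(x)|\le\length(c)\,\|\nabla\sigma\|_\infty .
\]
Thus $\beta\|\sigma\|_\infty\le\|\nabla\sigma\|_\infty$, and we may scale
$\sigma$ so that $u=|\nabla\sigma|^2$ has maximum $1$. Then
\[
  |\sigma|\le1/\beta\qquad\text{and}\qquad
  0<\int u=\lambda\int|\sigma|^2\le\lambda/\beta^2 .
\]
Suppose that we can find $\Lambda\ge\sqrt{\lambda+K}$ and a smooth vector
field $W$ with
\begin{equation}\label{e:W}
  \tfrac12\dv W\ge-\Lambda^2\qquad\text{and}\qquad
  |\nabla u-W|\le\Lambda .
\end{equation}
Then Lemma~\ref{l:mean} applies with $L=\sqrt2\,\Lambda$, and since
$20\sqrt2<30$, it gives
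\begin{equation}\label{e:goal}
  \sqrt\lambda\,\exp(30nd\Lambda)\ge\beta .
\end{equation}

To find $W$, let $X_1,\dots,X_n$ be a local orthonormal frame. Write
$\sigma_i$, $\sigma_{ij}$, $\sigma_{ijk}$ for the components of
$\nabla\sigma$, $\nabla^2\sigma$, $\nabla^3\sigma$, where the leftmost
index belongs to the derivative taken last. Put $R_{ij}=R^E(X_i,X_j)$,
and let $\la\cdot,\cdot\ra$ be the real part of the Hermitian product.
The Ricci identities for $\sigma$ and for the $E$-valued one-form
$\nabla\sigma$ give
\begin{equation}\label{e:ricci}
  \sigma_{ij}-\sigma_{ji}=R_{ij}\sigma,\qquad
  \sum_i(\sigma_{iji}-\sigma_{jii})
  =\nabla_{\Ric X_j}\sigma+\sum_iR_{ij}\sigma_i .
\end{equation}
Now $\sum_i\sigma_{jii}=-\lambda\sigma_j$, $u\le1$, and
$\sum_{i,j}|\la R_{ij}\sigma_i,\sigma_j\ra|
\le r(\sum_i|\sigma_i|)^2\le nr$. Hence
\begin{equation}\label{e:third}
  \sum_{i,j}\la\sigma_{iji},\sigma_j\ra\ge-(\lambda+K+nr).
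\end{equation}

If $R^E$ is parallel, the choice $W=\nabla u$ works. Indeed,
differentiating the first identity in \eqref{e:ricci} then gives
$\sigma_{iij}=\sigma_{iji}+R_{ij}\sigma_i$, and so
\[
  \tfrac12\dv\nabla u
  =\sum_{i,j}\la\sigma_{iij},\sigma_j\ra+\sum_{i,j}|\sigma_{ij}|^2
  \ge-(\lambda+K+2nr).
\]
Thus \eqref{e:goal} holds with $\Lambda^2=\lambda+K+2nr$, which recovers
\cite[Theorem 5]{BBC}. Theorem~\ref{t:flat} follows on taking $r=0$ and
using $\beta\ge\alpha/(2d)$.\qed

\section*{Proof of Theorem \ref{t:main}}

For a general connection, $\dv\nabla u$ contains derivatives of $R^E$.
They do not arise if we interchange two indices in
$\nabla u=2\sum_{i,j}\la\sigma_{ij},\sigma_j\ra X_i$ and set
\[
  W=2\sum_{i,j}\la\sigma_{ji},\sigma_j\ra X_i .
\]
This is a contraction of $\nabla^2\sigma\otimes\nabla\sigma$, so it does
not depend on the frame. By \eqref{e:ricci}, in any frame,
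\[
  |\la\nabla u-W,X_1\ra|
  =2\Big|\sum_{j\ge2}\la R_{1j}\sigma,\sigma_j\ra\Big|
  \le2\sqrt{n-1}\,\frac r\beta\le\frac{nr}\beta .
\]
Hence $|\nabla u-W|\le nr/\beta$. Furthermore,
\[
  \la\sigma_{ji},\sigma_{ij}\ra
  \ge-\tfrac14|\sigma_{ij}-\sigma_{ji}|^2
  =-\tfrac14|R_{ij}\sigma|^2\ge-\frac{r^2}{4\beta^2},
\]
and together with \eqref{e:third} this gives
\[
  \tfrac12\dv W
  =\sum_{i,j}\la\sigma_{iji},\sigma_j\ra
  +\sum_{i,j}\la\sigma_{ji},\sigma_{ij}\ra
  \ge-\Big(\lambda+K+nr+\frac{n^2r^2}{4\beta^2}\Big).
\]
So \eqref{e:W} holds with $\Lambda^2=\lambda+K+n^2r+n^2r^2/\beta^2$, and
\eqref{e:goal} is the assertion of the theorem.\qed

\begin{thebibliography}{ACGR}

\bibitem[ACGR]{ACGR}
E.~Aubry, B.~Colbois, P.~Ghanaat, and E.~Ruh,
\emph{Curvature, Harnack's inequality, and a spectral characterization of
nilmanifolds}, Ann. Global Anal. Geom. \textbf{23} (2003), 227--246.

\bibitem[BBC]{BBC}
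W.~Ballmann, J.~Br\"uning, and G.~Carron,
\emph{Eigenvalues and holonomy},
Int. Math. Res. Not. (2003), 657--665; arXiv:math/0207045.

\bibitem[CK]{CK}
L.~Caffarelli and C.~Kenig,
\emph{Gradient estimates for variable coefficient parabolic equations and
singular perturbation problems},
Amer. J. Math. \textbf{120} (1998), 391--439.

\bibitem[Ch]{Ch}
I.~Chavel, \emph{Eigenvalues in Riemannian geometry},
Academic Press, 1984.

\bibitem[KRS]{KRS}
P.~Koskela, K.~Rajala, and N.~Shanmugalingam,
\emph{Lipschitz continuity of Cheeger-harmonic functions in metric
measure spaces}, J. Funct. Anal. \textbf{202} (2003), 147--173.

\bibitem[LR]{LR}
M.~Le~Couturier and G.~Robert,
\emph{$L^p$-pinching and the geometry of compact Riemannian manifolds},
Comment. Math. Helv. \textbf{69} (1994), 249--271.

\bibitem[LT]{LT}
P.~Li and L.-F.~Tam,
\emph{The heat equation and harmonic maps of complete manifolds},
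Invent. Math. \textbf{105} (1991), 1--46.

\bibitem[LY]{LY}
P.~Li and S.-T.~Yau,
\emph{On the parabolic kernel of the Schr\"odinger operator},
Acta Math. \textbf{156} (1986), 153--201.

\bibitem[Ma]{Ma}
T.~Mantuano,
\emph{Discretization of vector bundles and rough Laplacian},
arXiv:math/0609595.

\bibitem[Ro]{Ro}
S.~Roos,
\emph{Estimates for eigensections of Riemannian vector bundles},
arXiv:1511.08006.

\end{thebibliography}

\end{document}
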